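# A one-page proof that the height times the width of a random tree is $O(n\log n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ and $W$ be the height and width of a uniformly random tree with $n$ vertices and prescribed degrees. Donderwinkel and Khanfir proved that $\mathbb P(HW\ge sn\log n)\le 230\,s^{-2/13}$. We give a one-page, self-contained proof of the stronger inequality $\mathbb E\,e^{HW/(2n)}\le n^4$. It implies their theorem and the exponential tail bound that they conjectured. The result also covers conditioned Bienaymé trees and simply generated trees.

## 1. Introduction

The *depth* of a vertex in a rooted tree is its distance to the root. A *generation* is the set of vertices of a given depth. The *height* $H$ is the largest depth, and the *width* $W$ is the largest size of a generation. A *plane tree* is a rooted tree in which the children of each vertex are ordered from left to right. We write $[n]=\{1,\dots,n\}$, and logarithms are natural.

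We consider four models of a random tree with $n\ge3$ vertices. The only assumption is that the model is well defined.

1. A uniform plane tree with a prescribed number $n_j$ of vertices having $j$ children, for each $j\geq 0$.
2. A uniform rooted tree on $[n]$ in which each vertex $i$ has a prescribed number $d_i$ of children.
3. A *simply generated tree*: a plane tree with $n$ vertices chosen with probability proportional to $\prod_v w_{k(v)}$. Here $k(v)$ is the number of children of $v$, and the weights $w_j\ge0$ are arbitrary.
4. A Bienaymé (Galton–Watson) tree with any offspring distribution, conditioned to have $n$ vertices.

### Previous results

Every tree satisfies $HW\ge n-1$. Addario-Berry [2] asked whether, in model 4, $HW$ can be much larger than $n\log n$ with non-vanishing probability. Donderwinkel and Khanfir showed that it cannot.

**Theorem A** ([7, Theorems 1.1–1.4]). *In each of the four models, for all $s>0$,*
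$$\mathbb P(HW\ge sn\log n)\le 230\,s^{-2/13}.$$

The order $n\log n$ is attained, for example by the subcritical trees studied by Kortchemski [8]. Donderwinkel and Khanfir note that their tail bound is too weak to control $\mathbb E[HW]$, and they conjecture that the tail decays at least exponentially [7, Section 1.3].

To my knowledge, theirs is the only proof of Theorem A in the literature. It has four main parts:

- a comparison of the height with a "second-order height", by cutting and regrafting subtrees;
- upper and lower bounds on the range of exchangeable bridges;
- a stochastic ordering of heights, adapted from [5];
- a symmetrization by shuffling children.

There are also earlier bounds on height and width separately [1, 3, 4, 5, 9]. The closest to our purpose are due to Marzouk [9, Section 4.3]. With $\sigma^2=\sum_i d_i(d_i-1)$, he proves exponential tail bounds for the width at scale $\sigma$, and for the depth of a uniform vertex at scale $n/\sigma$. With a union bound over the vertices, these also yield $HW=O(n\log n)$ in probability. That route depends on martingale concentration inequalities and a spinal decomposition, and it gives only a stretched exponential tail in $s$.

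### What is new

**Theorem 1.** *In each of the four models,*
$$\mathbb E\exp\Big(\frac{HW}{2n}\Big)\le n^4 .$$

**Corollary 2.** *In each of the four models, $\mathbb E[HW]\le 8n\log n$, and for all $s>0$,*
$$\mathbb P(HW\ge sn\log n)\;\le\;\min\{1,\,n^{4-s/2}\}\;\le\;81\cdot3^{-s/2}\;\le\;81\,s^{-2/13}.$$

*Proof of the corollary.* The bound on the mean is Jensen's inequality. In the display, the first inequality is Markov's. The second follows from $n\ge3$ when $s\ge8$, and is trivial when $s<8$. The third follows from $3^{s/2}\ge e^{2s/13}\ge s^{2/13}$. ∎

Corollary 2 contains Theorem A and proves the conjectured exponential decay. It also shows that $HW\le 9n\log n$ with probability at least $1-n^{-1/2}$.

The main contribution is the proof, which relies on none of the results above. The new idea is to bound $\mathbb P(H\ge h)$ and $\mathbb E\,e^{hW/n}$ by products over the vertices, and then multiply the two bounds. The degrees cancel, by $1+x\le e^x$, so neither product has to be estimated. In particular, we never need to identify the scale of $H$ or of $W$. We can also afford to lose powers of $n$, so crude counting suffices.

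The other ingredients are classical. Reading the width from the breadth-first order is standard; see [1, 4]. Counting trees along a path from the root underlies [3, 9]. The product in (2) below is a binomial analogue of the Poissonization formula of Camarri and Pitman [6], whose method was adapted to fixed degrees in [3].

## 2. Proof of Theorem 1

Fix integers $d_1,\dots,d_n\ge0$ with sum $n-1$. Let $\mathcal T$ be the set of plane trees with vertex set $[n]$ in which each vertex $i$ has $d_i$ children.

It suffices to prove the theorem for a uniform element of $\mathcal T$. Forgetting the labels is a $\prod_j n_j!$-to-one map, where $n_j=\#\{i:d_i=j\}$, and gives model 1. Forgetting the order of the children is a $\prod_i d_i!$-to-one map and gives model 2. Neither map changes $H$ or $W$. In models 3 and 4, the probability of a tree depends only on its numbers $n_j$, so these models are mixtures of model 1.

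### Three standard facts

**(a)** *For every $n\ge1$, we have $|\mathcal T|=(n-1)!$.*

This form of Cayley's formula is clear for $n=1$. For $n\ge2$, fix a vertex $\ell$ with $d_\ell=0$. It is the $j$-th child of $i$ for one of the $n-1$ pairs $(i,j)$ with $1\le j\le d_i$. For each pair, deleting $\ell$ is a bijection from the corresponding trees onto the trees on $[n]\setminus\{\ell\}$ with $d_i$ lowered by one. By induction there are $(n-2)!$ of these.

**(b)** *A tree in $\mathcal T$ is determined by its breadth-first list,* which lists the generations in turn, each from left to right.

Indeed, the first entry is the root. Once a generation is known, the numbers $d_i$ determine the places in the next generation. We fill these places from left to right with the next entries of the list.

**(c)** *Let $0\le k\le n-1$ and $q=k/n$. For all $y_1,\dots,y_n\ge0$,*
$$\frac{k!\,(n-k)!}{(n-1)!}\sum_{\substack{A\subseteq[n]\\ |A|=k}}\ \prod_{i\in A}y_i\;\le\;n(n+1)\prod_{i=1}^n(1-q+qy_i).\tag{1}$$

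Indeed, $k$ is the most likely of the $n+1$ values of a Binomial$(n,q)$ variable, so $\binom nk q^k(1-q)^{n-k}\ge\frac1{n+1}$, with $0^0=1$. The fraction in (1) equals $n/\binom nk$, and is therefore at most $n(n+1)\,q^k(1-q)^{n-k}$. Now expand the product on the right of (1), and keep only the terms with exactly $k$ factors $qy_i$.

### The argument

Fix $h\in\{1,\dots,n-1\}$ and put
$$p=\frac hn,\qquad x_i=p\,(d_i-1).$$
Then $1+x_i=1-p+pd_i>0$ and $\sum_i x_i=-p$.

**Step 1: the height.** In each tree with $H\ge h$, choose a path $v_0,v_1,\dots,v_h$ starting at the root. Record:

- the sequence $v_0,\dots,v_{h-1}$;
- for each $j<h$, the rank of $v_{j+1}$ among the $d_{v_j}$ children of $v_j$;
- the $n-h$ vertices other than $v_0,\dots,v_{h-1}$, in breadth-first order.

This record determines the tree. We rebuild it as in (b), putting $v_0,\dots,v_{h-1}$ in their recorded places and filling all other places from the list.

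The number of records with $\{v_0,\dots,v_{h-1}\}=A$ is at most $h!\,(n-h)!\prod_{i\in A}d_i$. By (a), and (1) with $y_i=d_i$,
$$\mathbb P(H\ge h)\;\le\;\frac{h!\,(n-h)!}{(n-1)!}\sum_{|A|=h}\ \prod_{i\in A}d_i\;\le\;n(n+1)\prod_{i=1}^n(1+x_i).\tag{2}$$

**Step 2: the width.** Let $B$ be the set of vertices that precede the first generation of size $W$ in the breadth-first list. The root and the children of the vertices of $B$ make up exactly $B$ and that generation. Hence $1+\sum_{i\in B}d_i=|B|+W$, which gives
$$e^{pW}=e^p\prod_{i\in B}e^{x_i}.$$

By (b), a given set of size $k$ occurs as $B$ for at most $k!\,(n-k)!$ trees. By (a), and (1) with $y_i=e^{x_i}$,
$$
\begin{aligned}
\mathbb E\,e^{pW}
&\le e^p\sum_{k=0}^{n-1}\frac{k!\,(n-k)!}{(n-1)!}\sum_{|B|=k}\ \prod_{i\in B}e^{x_i}\\
&\le e^p\,n(n+1)\sum_{k=0}^{n-1}\ \prod_{i=1}^n\Big(1-\frac kn+\frac kn\,e^{x_i}\Big).
\end{aligned}\tag{3}
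$$

**Step 3: the degrees cancel.** For $q\in[0,1]$ and real $x$, two uses of $1+t\le e^t$ give
$$(1+x)(1-q+qe^x)\;\le\;(1-q)e^x+q(1+x)e^x\;=\;(1+qx)e^x\;\le\;e^{(1+q)x}.$$
The left side is positive at each $x=x_i$, so we may multiply over $i$. Since $\sum_i x_i=-p$,
$$\prod_{i=1}^n(1+x_i)\,\prod_{i=1}^n(1-q+qe^{x_i})\;\le\;e^{-(1+q)p}\;\le\;e^{-p}.$$
Multiply (2) by (3), and apply this bound to each of the $n$ terms. We obtain
$$\boxed{\ \mathbb P(H\ge h)\cdot\mathbb E\,e^{hW/n}\;\le\;n^3(n+1)^2.\ }\tag{4}$$

**Step 4: conclusion.** We always have $1\le H\le n-1$. By the Cauchy–Schwarz inequality and (4),
$$
\begin{aligned}
\mathbb E\,e^{HW/(2n)}
&=\sum_{h=1}^{n-1}\mathbb E\big[\mathbf 1_{\{H=h\}}\,e^{hW/(2n)}\big]\\
&\le\sum_{h=1}^{n-1}\sqrt{\mathbb P(H=h)\;\mathbb E\,e^{hW/n}}\\
&\le(n-1)(n+1)\,n^{3/2}\;\le\;n^4 .
\end{aligned}
$$
This proves Theorem 1. ∎

## 3. Sharpness of the tail

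This section is not needed for the proof. It shows that the term $s/2$ in the bound $n^{4-s/2}$ is optimal up to a factor of $2$.

**Proposition 3.** *Fix $s>0$. There are trees of model 1 for which, as $n\to\infty$,*
$$\mathbb P(HW\ge sn\log n)\ge n^{-s-o(1)}.$$

*Proof.* Let $n$ be large and $r=\lceil\sqrt{sn\log n}\,\rceil$. Take one vertex with $r$ children, $r$ leaves, and $n-1-r$ vertices with one child. Such a tree consists of a stem from the root to the branching vertex, followed by $r$ legs. Thus $W=r$.

Let $a_0$ be the number of one-child vertices on the stem, and let $a_1,\dots,a_r$ be the numbers on the legs. Then $H\ge a_0$. The vector $(a_0,\dots,a_r)$ is uniform over the $\binom{n-1}{r}$ non-negative integer vectors with sum $n-1-r$. Of these, $\binom{n-1-r}{r}$ have $a_0\ge r$. Therefore
$$\mathbb P(HW\ge r^2)\;\ge\;\frac{\binom{n-1-r}{r}}{\binom{n-1}{r}}\;=\;\prod_{j=1}^r\Big(1-\frac r{n-j}\Big)\;=\;e^{-(1+o(1))\,r^2/n}.$$
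Since $sn\log n\le r^2=(1+o(1))\,sn\log n$, the claim follows. ∎

## References

[1] L. Addario-Berry, Tail bounds for the height and width of a random tree with a given degree sequence, *Random Structures Algorithms* 41 (2012), 253–261. arXiv:1109.4626.

[2] L. Addario-Berry, Most trees are short and fat, *Probab. Theory Related Fields* 173 (2019), 1–26.

[3] L. Addario-Berry, A. Brandenberger, J. Hamdan and C. Kerriou, Universal height and width bounds for random trees, *Electron. J. Probab.* 27 (2022), no. 118.

[4] L. Addario-Berry, L. Devroye and S. Janson, Sub-Gaussian tail bounds for the width and height of conditioned Galton–Watson trees, *Ann. Probab.* 41 (2013), 1072–1087.

[5] L. Addario-Berry and S. Donderwinkel, Random trees have height $O(\sqrt n)$, *Ann. Probab.* 52 (2024), 2238–2280.

[6] M. Camarri and J. Pitman, Limit distributions and random trees derived from the birthday problem with unequal probabilities, *Electron. J. Probab.* 5 (2000), no. 2.

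[7] S. Donderwinkel and R. Khanfir, Tight universal bounds on the height times the width of random trees, arXiv:2501.00458.

[8] I. Kortchemski, Limit theorems for conditioned non-generic Galton–Watson trees, *Ann. Inst. Henri Poincaré Probab. Stat.* 51 (2015), 489–511.

[9] C. Marzouk, On scaling limits of random trees and maps with a prescribed degree sequence, *Ann. H. Lebesgue* 5 (2022), 317–386. arXiv:1903.06138.
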